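# A short proof of the Avilés–Krupski characterization of NY compacta

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avilés and Krupski proved that a compact space embeds in a σ-product of metrizable compacta if and only if it is M-scattered and Corson, and that "Corson" can be replaced by "Eberlein" or "hereditarily metalindelöf". We give a short, self-contained proof. The main point is that no new embedding has to be built: every embedding of an M-scattered compactum in a Σ-product of intervals becomes an embedding in a σ-product once the coordinates are grouped into suitable countable blocks.

## 1. Introduction

All spaces are Tychonoff. In a product $\prod_{\gamma\in\Gamma}X_\gamma$ with a base point $a$, the *support* of $x$ is $\operatorname{supp}x=\{\gamma:x_\gamma\ne a_\gamma\}$. The *σ-product* is the set of points of finite support. In $[0,1]^\Gamma$ the base point is $0$, and we write

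$$\Sigma(\Gamma)=\{x:\operatorname{supp}x\text{ is countable}\},\qquad c_0(\Gamma)=\{x:\{\gamma:x_\gamma>\varepsilon\}\text{ is finite for all }\varepsilon>0\}.$$

As in [AK], a compact space is *Corson* if it embeds in some $\Sigma(\Gamma)$, *Eberlein* if it embeds in some $c_0(\Gamma)$, and *NY compact* if it embeds in a σ-product of metrizable compacta. A space is *M-scattered* if every nonempty subspace has a nonempty, relatively open, second-countable subset. It is *metalindelöf* if every open cover has a point-countable open refinement.

**Theorem 1** (Avilés–Krupski [AK, Theorem 3.4]). *For a compact space $K$, the following are equivalent:*

- (i) *$K$ is NY compact;*
- (ii) *$K$ is Corson and M-scattered;*
- (iii) *$K$ is Eberlein and M-scattered;*
- (iv) *$K$ is hereditarily metalindelöf and M-scattered.*

### Previous work

Alster [A] proved that scattered Corson compacta are strong Eberlein. Nakhmanson and Yakovlev [NY] characterized NY compacta by separating families of cozero sets. Marciszewski, Plebanek and Zakrzewski [MPZ, Theorem 4.1] showed that they are exactly the hereditarily metacompact M-scattered compacta.

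The only earlier proof of Theorem 1 that I know is the original one. It obtains (ii)⇒(i) in five steps:

1. an Alster-type refinement lemma for clopen families, by induction on cardinality;
2. the construction of a separating family in the zero-dimensional case, by induction on height;
3. the Nakhmanson–Yakovlev characterization;
4. the construction of a zero-dimensional M-scattered Corson preimage of $K$;
5. the theorem that continuous images of NY compacta are NY compact [MPZ, Corollary 5.3].

For (iv)⇒(ii) it uses another induction on height, a covering theorem of Gruenhage and Michael [GM], and the Rosenthal-type characterization of Corson compacta. For (ii)⇒(iv) it quotes Yakovlev's theorem [Y] that all Corson compacta are hereditarily metalindelöf.

### What is new

We replace steps 1–5 by one argument, shorter than step 1 alone. It gives a stronger conclusion, which I have not found stated elsewhere.

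**Theorem 2.** *Let $K\subseteq\Sigma(\Gamma)$ be compact and M-scattered. Then $\Gamma$ has a partition into countable sets such that the support of each point of $K$ meets only finitely many of them.*

We then use (ii)⇒(i) to prove (iv)⇒(ii). In this order, the only covering property required is an elementary one of σ-products, so the theorems of Gruenhage–Michael and Yakovlev are not needed. The whole proof has one induction on cardinality and no induction on height. It uses only textbook topology, such as the theorems of Baire, Urysohn and Tietze.

Several ingredients are borrowed. The descent through finite intersections in Section 2 is Alster's idea, as presented in [AK, Lemma 3.5]. A version for scattered subspaces, with σ-compact sets and countable blocks, appears in [AK2, Lemma 2.4]; see also [K]. Those papers use it to refine covers inside an induction on height, whereas we apply it once, to the coordinates themselves. Lemma 3 is known, and its part (c) follows [NY] and [MPZ, Lemma 4.3]. The multiplication by cutoff functions in Section 4 follows [MPZ, Theorem 4.5].

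### Conventions

A *function* is a continuous map into $[0,1]$. Its *cozero set* is the set where it is positive. A family of functions is *point-countable* (*point-finite*) if at each point only countably (finitely) many members are positive. Passing between an embedding and its coordinates, we see that a compact space is Corson exactly when some point-countable family of functions separates its points.

## 2. Grouping the coordinates: (ii)⇒(i)

*Proof of Theorem 2.* Put $K_0=K$. Obtain $K_{\xi+1}$ from $K_\xi$ by deleting a nonempty, relatively open, second-countable subset. Take intersections at limit ordinals, and stop on reaching the empty set.

The sets $K_\xi$ are closed. So for each nonempty compact $C\subseteq K$ there is, by compactness, a largest ordinal $h(C)$ such that $C$ meets $K_{h(C)}$. The set $C\cap K_{h(C)}$ lies in a single deleted piece, so it has a countable dense subset. A coordinate that vanishes on this subset vanishes on all of $C\cap K_{h(C)}$. Hence

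$$T(C)=\bigcup\{\operatorname{supp}z: z\in C\cap K_{h(C)}\}$$

is countable.

For $\gamma\in\Gamma$ and $n\ge1$, let $B(\gamma,n)$ be the compact set $\{x\in K:x_\gamma\ge 1/n\}$. If $\gamma\notin T(C)$, then $B(\gamma,n)$ misses $C\cap K_{h(C)}$. Therefore

$$\gamma\notin T(C)\ \text{ and }\ C\cap B(\gamma,n)\neq\emptyset\quad\Longrightarrow\quad h\big(C\cap B(\gamma,n)\big)<h(C).\tag{$*$}$$

Call $J\subseteq\Gamma$ *saturated* if $T(C)\subseteq J$ for every nonempty set of the form $C=B(\gamma_0,n_0)\cap\dots\cap B(\gamma_k,n_k)$ with $\gamma_0,\dots,\gamma_k\in J$. Every $J\subseteq\Gamma$ has a smallest saturated superset: add the required sets $T(C)$ and repeat $\omega$ times. This superset has cardinality at most $\max(|J|,\omega)$.

We show by induction on $|I|$ that every $I\subseteq\Gamma$ has a partition into countable sets of which each support meets only finitely many. For countable $I$ this is trivial. Otherwise write $I=\{i_\alpha:\alpha<\kappa\}$ with $\kappa=|I|$. Let $J_\alpha$ be the smallest saturated superset of $\{i_\beta:\beta\le\alpha\}$. The sets $J_\alpha$ increase, and the sets

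$$D_\alpha=(I\cap J_\alpha)\setminus\bigcup_{\beta<\alpha}J_\beta\qquad(\alpha<\kappa)$$

are disjoint, cover $I$, and have cardinality less than $\kappa$. The inductive hypothesis partitions each $D_\alpha$. It therefore suffices to show that each support meets only finitely many $D_\alpha$.

Suppose instead that $x\in K$ and $\gamma_k\in D_{\alpha_k}\cap\operatorname{supp}x$, where $\alpha_0<\alpha_1<\cdots$. Choose $n_k$ with $x\in B(\gamma_k,n_k)$, and put

$$C_k=B(\gamma_0,n_0)\cap\dots\cap B(\gamma_k,n_k).$$

Each $C_k$ contains $x$. Saturation gives $T(C_k)\subseteq J_{\alpha_k}$, while $\gamma_{k+1}\notin J_{\alpha_k}$. By $(*)$ we get an infinite decreasing sequence of ordinals $h(C_0)>h(C_1)>\cdots$, a contradiction. ∎

Let $\mathcal D$ be the partition given by Theorem 2. The identification $[0,1]^\Gamma=\prod_{D\in\mathcal D}[0,1]^D$ places $K$ in the σ-product of the metrizable compacta $[0,1]^D$. This proves **(ii)⇒(i)**.

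## 3. The elementary implications

**Lemma 3.** *Let $K$ be NY compact.*

- (a) *$K$ is Eberlein.*
- (b) *$K$ is M-scattered.*
- (c) *For every family $\mathcal U$ of open subsets of $K$, there is a point-countable family of functions on $K$ whose cozero sets refine $\mathcal U$ and have union $\bigcup\mathcal U$. In particular, $K$ is hereditarily metalindelöf.*

*Proof.* Let $K$ lie in the σ-product of metrizable compacta $X_\gamma$, $\gamma\in\Gamma$, with base point $a$. For finite $s\subseteq\Gamma$ put

$$P_s=\{x\in K:\operatorname{supp}x=s\},\qquad O_s=\{x\in K:\operatorname{supp}x\supseteq s\}.$$

The sets $P_s$ cover $K$. Each is second-countable, since it embeds in $\prod_{\gamma\in s}X_\gamma$. The sets $O_s\supseteq P_s$ are open, and each point belongs to $O_s$ for only finitely many $s$.

(a) For each $\gamma$ choose functions $f_{\gamma,n}\le1/n$ on $X_\gamma$, $n\geq1$, whose cozero sets form a base of $X_\gamma\setminus\{a_\gamma\}$. They vanish at $a_\gamma$ and separate the points of $X_\gamma$. So $x\mapsto(f_{\gamma,n}(x_\gamma))_{\gamma,n}$ embeds $K$ in $c_0(\Gamma\times\mathbb N)$.

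(b) Let $\emptyset\ne A\subseteq K$. The closed sets $\{x\in\overline A:|\operatorname{supp}x|\le n\}$ cover $\overline A$. By Baire's theorem, one of them contains a nonempty set $G$ open in $\overline A$. Let $s$ be a support of largest size among the points of $G$. Then $G\cap O_s$ is nonempty, open in $\overline A$, and contained in $P_s$. Its intersection with $A$ is the required set.

(c) For each $s$, the space $P_s\cap\bigcup\mathcal U$ is Lindelöf. Cover it by the cozero sets of countably many functions on $K$, each vanishing outside $O_s\cap U$ for some $U\in\mathcal U$. Taken over all $s$, these functions form the required family. For the last assertion, extend the members of an open cover of a subspace to open subsets of $K$, refine, and restrict to the subspace. ∎

Lemma 3 gives **(i)⇒(iii)** and **(i)⇒(iv)**. The inclusion $c_0(\Gamma)\subseteq\Sigma(\Gamma)$ gives **(iii)⇒(ii)**.

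## 4. The implication (iv)⇒(ii)

Let $K$ satisfy (iv). Call an open subset of $K$ *good* if its closure is Corson, and let $W$ be the union of all good sets. Open subsets of good sets are good, and $W$ is metalindelöf. So $W$ is the union of a point-countable family $\mathcal U$ of good sets.

For each $U\in\mathcal U$, the space $\overline U$ is Corson and M-scattered, hence NY compact by Section 2. We can therefore choose two point-countable families of functions on $\overline U$:

- a family $\mathcal F_U$ that separates points and contains the constant $1$;
- a family $\mathcal G_U$ whose cozero sets have union $U$, by Lemma 3(c).

Let $\mathcal H$ consist of all products $gf$, with $U\in\mathcal U$, $g\in\mathcal G_U$ and $f\in\mathcal F_U$, extended by zero to $K$. These extensions are continuous, being continuous on the closed sets $\overline U$ and $K\setminus U$. The family $\mathcal H$ is point-countable: at a given point, only countably many choices of $U$, and then of $g$ and $f$, give a positive value.

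Moreover, *$\mathcal H$ separates each $x\in W$ from every other point $y\in K$.* Indeed, choose $U$ and $g\in\mathcal G_U$ with $g(x)>0$. If $g=g\cdot1\in\mathcal H$ does not separate $x$ and $y$, then $g(y)=g(x)>0$, so $y\in U$. In that case some $f\in\mathcal F_U$ separates $x$ and $y$, and so does $gf$.

It remains to show that $W=K$. Suppose not. By regularity and M-scatteredness, applied to $K\setminus W$, there is an open set $V\not\subseteq W$ such that the compact set $L=\overline V\setminus W$ is second-countable. Take countably many functions separating the points of $L$, and extend them to $K$ by Tietze's theorem. Together with $\mathcal H$, they form a point-countable family that separates the points of $\overline V$. Thus $V$ is good, so $V\subseteq W$, a contradiction.

Hence $\mathcal H$ separates the points of $K$, and $K$ is Corson. This completes the proof of Theorem 1. ∎

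## 5. The version for σ-products of intervals

The same argument gives the companion result [AK, Theorem 3.8]. A compact space is *ω-Corson* if it embeds in the σ-product in some $[0,1]^\Gamma$. Equivalently, some point-finite family of functions separates its points. Consider the property

> (F) every nonempty subspace has a nonempty, relatively open subset that is second-countable and finite-dimensional.

**Theorem 4** (Avilés–Krupski). *A compact space is ω-Corson if and only if it is Corson and satisfies* (F). *Here "Corson" can be replaced by "Eberlein" or by "hereditarily metalindelöf".*

*Proof.* By Theorem 1, it suffices to show that the ω-Corson compacta are exactly the NY compacta satisfying (F). An ω-Corson compactum is NY compact. It satisfies (F) by the proof of Lemma 3(b), because $P_s$ now embeds in $[0,1]^s$.

For the converse, we first note that Lemma 3(c) holds with "point-finite" in place of "point-countable". Replace the functions $g_1,g_2,\dots$ chosen for a given $s$ by

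$$g_n'=\max\Big(0,\ g_n-n\sum_{k<n}g_k\Big)\le g_n.$$

If $m$ is least with $g_m(x)>0$, then $g'_m(x)>0$, and $g'_n(x)=0$ for all $n>\max(m,1/g_m(x))$. So the new family is point-finite and its cozero sets have the same union. Since each point lies in only finitely many $O_s$, the union of these families over all $s$ is also point-finite.

Now let $K$ be NY compact and satisfy (F). Repeat Section 4 with "ω-Corson" and "point-finite" in place of "Corson" and "point-countable". The previous paragraph supplies the point-finite families $\mathcal U$ and $\mathcal G_U$. In the last step, (F) lets us choose $L$ of finite dimension $d$. By the Menger–Nöbeling theorem, a metrizable compactum of dimension $d$ embeds in $[0,1]^{2d+1}$. So finitely many functions separate the points of $L$, and adding their extensions to $\mathcal H$ preserves point-finiteness. ∎
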